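\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\s}{{\mathbb S^1}}
\newcommand{\sph}{\overline{\mathbb C}}
\newcommand{\Bk}{\mathcal B_\kappa}
\newcommand{\Gm}{\mathcal G_m}

\begin{document}

\title[Blaschke-type models: a short proof]{A Short Proof of Existence and Uniqueness of Blaschke-Type Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of de Faria, de Melo, Salom\~ao and Vargas provides Blaschke-type models for post-critically finite multimodal circle maps. We give a short proof that needs no study of the parameter space. Maps with prescribed critical values are obtained by cutting the disk along chords and uniformizing, and their derivatives are bounded by the maximum principle. A single contraction argument then gives both existence and uniqueness. Uniqueness holds for conjugacies that respect the orientation and the exponents attached to the decreasing laps, and an example shows that neither condition can be dropped.
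\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a class of dynamical systems has been described combinatorially, one would like an explicit family in which each combinatorial type occurs, if possible only once. Rotations play this role in Poincar\'e's theory of circle homeomorphisms, and quadratic polynomials play it in the kneading theory of Milnor and Thurston \cite{MT}. For multimodal interval maps, de Melo and van Strien \cite[\S II.4]{MS} found models as fixed points of a real version of Thurston's pull-back operator. On the circle, trigonometric models were constructed in \cite{MSV}, and their rigidity was studied in \cite{RS}. Recently de Faria, de Melo, Salom\~ao and Vargas \cite{FMSV} obtained rational models for post-critically finite multimodal circle maps.

In this paper we give a simpler proof of their theorem. Much of \cite{FMSV} is spent showing that critical values are global coordinates on each component of the parameter space. This involves a global labeling of the critical points, an analysis of the possible degenerations, a Jacobian computation and a covering argument. Existence is then deduced from Brouwer's theorem, and uniqueness from Thurston's rigidity theorem. We replace the study of the parameter space by one direct construction (Proposition~\ref{realize}) and one inequality (Lemma~\ref{bound}), and we obtain both halves of the theorem from one contraction property (Proposition~\ref{contract}). Neither Brouwer's theorem, nor Thurston's, nor the general theorem on wandering intervals is used. Apart from standard facts on conformal and quasiconformal maps, including uniformization, we quote only Teichm\"uller's theorem and one classical fact about cycles of rational maps.

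Several ideas come from earlier work. Pulling back by uniformization, and contraction in the Teichm\"uller metric, are due to Thurston, see \cite{DH}. Van Strien \cite{vS} uses this contraction on a real simplex to prove uniqueness and convergence for real entire maps, with a separate argument for existence. Branched coverings are built from the laps of an interval map in \cite{BMS}. Finding a fixed point by minimizing the displacement is a standard device, see \cite{Ed}. From \cite{FMSV} we keep the description of the preimage of the circle, the piece-by-piece lifting of homeomorphisms, and the invariant simplex of Section~\ref{sec:fixed}. The passage from combinatorics to conjugacy follows the usual lines of \cite[Chapter II]{MS}. All of these steps are proved below.

\section{Definitions and main results}

Lifts are taken with respect to $\Pi(t)=e^{2\pi it}$, and intervals are non-degenerate. Let $m\ge1$. A continuous map $g:\s\to\s$ is \emph{$2m$-multimodal} if it has $2m$ turning points and its lift is strictly monotone between them. The closed arcs between consecutive turning points are the \emph{laps}. The \emph{drop} of a decreasing lap is the amount by which the lift decreases along it. The map is \emph{post-critically finite} if every turning point has a finite orbit.

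The \emph{basin} of a cycle is the set of points whose orbits converge to it. The components of the basin that meet the cycle form the \emph{immediate basin}. A cycle is \emph{attracting} if its basin contains an interval, so one-sided attraction is included. A cycle through a turning point will be called a \emph{turning cycle}. The class considered in \cite{FMSV} is the following.

\begin{defi}\label{class}
A $2m$-multimodal map belongs to $\Gm$ if
\begin{itemize}
\item[(i)] none of its iterates is the identity on an interval;
\item[(ii)] every interval with pairwise disjoint iterates lies in the basin of a cycle;
\item[(iii)] the immediate basin of every attracting cycle contains a turning point;
\item[(iv)] all turning cycles are attracting.
\end{itemize}
\end{defi}

Throughout, $\kappa=(k_0,\dots,k_m)$ is a vector of positive integers with $k_0\ge2$. Let $\Bk$ be the set of rational maps
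\begin{equation}\label{family}
B(z)=\lambda z^{k_0}\prod_{j=1}^m\left(\frac{z-a_j}{1-\overline a_jz}\right)^{k_j},\qquad |\lambda|=1,\quad |a_j|>1,
\end{equation}
whose restriction to $\s$ is $2m$-multimodal. This restriction has degree $k_0-\sum_{j\ge1}k_j$. The maps $B_{\mu\kappa}$, $\mu\in\Delta$, of \cite{FMSV} are the members of $\Bk$ with $a_1>1$, which can always be arranged by conjugating with a rotation.

By Lemma~\ref{pieces} below, each decreasing lap of $B$ borders a component of $\{z\in\D:|B(z)|>1\}$ containing exactly one pole. We call the order of this pole the \emph{weight} of the lap.

\begin{theo}\label{main}
\textup{(a)} Let $g\in\Gm$ be post-critically finite of degree $d$. Let $L_1,\dots,L_m$ be its decreasing laps, in any order, with drops $\ell_1,\dots,\ell_m$. Suppose that
\begin{equation}\label{cond}
k_j\ge \ell_j+1\quad(1\le j\le m),\qquad k_0=d+\sum_{j=1}^mk_j .
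\end{equation}
Then $g$ is conjugate to $B|_\s$ for some $B\in\Bk$, by an orientation-preserving homeomorphism that takes each $L_j$ to a lap of weight $k_j$.

\textup{(b)} Two post-critically finite members of $\Bk$ are conjugate by a rotation if and only if their restrictions to $\s$ are conjugate by a homeomorphism preserving orientation and weights.
\end{theo}

The type $\tau$ defined in \cite{FMSV} satisfies $-\tau_{2j-1}=\lfloor\ell_j\rfloor$. Hence the hypothesis $k_j\ge-\tau_{2j-1}+2$ made there implies the inequalities in \eqref{cond}.

\subsection{Uniqueness}
The two conditions on the conjugacy in (b) are not written in the statement of the main theorem of \cite{FMSV}, but its proof assumes both, see \cite[\S7.2]{FMSV}. Without either one the statement is false (Example~\ref{example}). The condition on weights is automatic when $k_1=\dots=k_m$.

Our main tool is the following classical result, see \cite{Ah} or \cite[Chapter 5]{Hu}. We write $K(H)$ for the maximal dilatation of a quasiconformal map $H$.

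\begin{theo}[Teichm\"uller]\label{teich}
Let $X\subset\sph$ be a finite set with at least four points, and let $H$ be a quasiconformal homeomorphism of $\sph$. Among the quasiconformal maps isotopic to $H$ relative to $X$, exactly one has least dilatation. Unless it is conformal, its Beltrami coefficient is $\delta\,\overline q/|q|$, where $0<\delta<1$ and $q(z)\,dz^2$ is a non-zero meromorphic quadratic differential whose poles are simple and lie in $X$.
\end{theo}

\section{Blaschke-type multimodal maps}

Let $B\in\Bk$, and let $F$ be a lift of $B|_\s$. In $\D$, the map $B$ vanishes only at $b_0=0$, and its poles are $b_j=1/\overline a_j$, $1\le j\le m$. Differentiating \eqref{family} gives
\begin{equation}\label{poisson}
F'(t)=k_0-\sum_{j=1}^mk_j\,\omega_j(t),\qquad \omega_j(t)=\frac{1-|b_j|^2}{|\Pi(t)-b_j|^2},\qquad\int_0^1\omega_j=1 .
\end{equation}
By the Cauchy--Riemann equations, $F'$ is also the outward normal derivative of $\log|B|$. Thus, just inside the circle, $|B|<1$ where $F'>0$ and $|B|>1$ where $F'<0$.

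\begin{lem}\label{pieces}
Every critical point of $B$ is a turning point, a zero or a pole. The set $Z=\{z\in\D:|B(z)|=1\}$ consists of $m$ disjoint crosscuts $\gamma_1,\dots,\gamma_m$, which cut $\D$ into Jordan domains $D_j\ni b_j$, $0\le j\le m$. For $j\ge1$, the boundary of $D_j$ is the union of $\gamma_j$ and one decreasing lap $L_j$. For every $j$, the restriction of $B$ to $\overline{D_j}\setminus\{b_j\}$ is a covering of degree $k_j$, onto $\{0<|w|\le1\}$ if $j=0$ and onto $\{1\le|w|<\infty\}$ otherwise.
\end{lem}

\begin{proof}
The numerator of
\[
\frac{B'}{B}=\frac{k_0}{z}+\sum_{j=1}^m k_j\Big(\frac1{z-a_j}-\frac1{z-b_j}\Big)
\]
has degree at most $2m$. So the $2m$ turning points are its only zeros, and they are simple. Consequently $Z$ is a smooth curve with exactly one end at each turning point and no other ends. It therefore consists of $m$ disjoint crosscuts and possibly some closed curves.

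By the maximum principle, each component of $\D\setminus Z$ contains one of $b_0,\dots,b_m$. The crosscuts alone produce $m+1$ components. Hence there are no closed curves, and each component contains exactly one $b_j$.

Since $D_0$ is the only component on which $|B|<1$, it borders all the increasing laps. So the side of a crosscut away from $D_0$ borders no increasing lap, and hence borders a single decreasing lap. Finally, a Riemann map of $D_j$ sending $b_j$ to $0$ extends to the boundary and turns $B$ into a constant multiple of $w^{\pm k_j}$.
\end{proof}

Let $\sigma(z)=1/\overline z$. We call a homeomorphism of $\sph$ \emph{symmetric} if it preserves orientation, fixes $0$ and commutes with $\sigma$. Such a map preserves $\s$ and $\D$.

\begin{lem}\label{lift}
Let $B,\hat B\in\Bk$ and let $H$ be symmetric. Suppose that $H\circ B=\hat B\circ h$ on $\s$, where $h$ is a circle homeomorphism preserving orientation and weights. Then $h$ extends to a symmetric homeomorphism $H_1$ with $H\circ B=\hat B\circ H_1$ on $\sph$.
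\end{lem}

\begin{proof}
After permuting factors with equal exponents, we have $h(L_j)=\hat L_j$. On the $j$-th pieces of Lemma~\ref{pieces}, the maps $H\circ B$ and $\hat B$ are cyclic coverings of the same degree over the same punctured disk. So there is a homeomorphism $\phi_j$ between the closures of $D_j$ and $\hat D_j$ that satisfies $H\circ B=\hat B\circ\phi_j$ and agrees with $h$ at one turning point.

For $j\ge1$, uniqueness of lifts gives $\phi_j=h$ on $L_j$, and so $\phi_j(\gamma_j)=\hat\gamma_j$. Thus $h,\phi_1,\dots,\phi_m$ define a continuous lift $\partial D_0\to\partial\hat D_0$ of $H\circ B$. By uniqueness again, it agrees with $\phi_0$. Hence the $\phi_j$ form a homeomorphism of $\overline\D$ extending $h$, and we extend it to $\sph$ by reflection.
\end{proof}

\section{Prescribing critical values}

Lemma~\ref{pieces} tells us how to build a member of $\Bk$ with the same critical values as a given circle map.

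\begin{pro}\label{realize}
Let $f$ be a $2m$-multimodal map whose degree $d$ and drops $\ell_j$ satisfy \eqref{cond}. Then $f=B\circ h$, where $B\in\Bk$ and $h$ is an orientation-preserving circle homeomorphism that fixes $1$ and takes each decreasing lap $L_j$ of $f$ to a lap of weight $k_j$.
\end{pro}

\begin{proof}
Draw the chord $\gamma_j$ from the initial point of $L_j$ to its final point. The chords cut $\D$ into convex domains $D_0,\dots,D_m$, with $\partial D_j=L_j\cup\gamma_j$ for $j\ge1$. Extend $f$ to $\gamma_j$ so that it makes $k_j-\ell_j>0$ turns around $\s$ at constant speed. This is consistent at the endpoints, because $f$ makes $-\ell_j$ turns along $L_j$. Now each $f:\partial D_j\to\s$ is a covering. Its degree is $-k_j$ for $j\ge1$, and $d+\sum_{i\ge1}k_i=k_0$ for $j=0$.

Choose $p_j\in D_j$ and put
\[
\Phi\big(p_j+r(\zeta-p_j)\big)=\begin{cases}r\,f(\zeta),&j=0,\\ r^{-1}f(\zeta),&j\ge1,\end{cases}\qquad \zeta\in\partial D_j,\quad 0\le r\le1 .
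\]
Extend $\Phi$ to $\sph$ by $\Phi\circ\sigma=\sigma\circ\Phi$. Two pieces that share an edge are sent to opposite sides of $\s$. So $\Phi$ is an orientation-preserving branched covering, branched only at the turning points and the points $p_j,\sigma(p_j)$.

Pull back the complex structure by $\Phi$ and uniformize. We obtain an orientation-preserving homeomorphism $\psi$ of $\sph$, sending $p_0,1,\sigma(p_0)$ to $0,1,\infty$, such that $B=\Phi\circ\psi^{-1}$ is rational. The map $\psi\sigma\psi^{-1}$ is anticonformal and agrees with $\sigma$ at $0,1,\infty$, so it equals $\sigma$. Hence $\psi$ preserves $\s$ and $\D$, and $|B|=1$ on $\s$. The zeros of $B$ are $0$ and $a_j=\psi(\sigma(p_j))$, of orders $k_0$ and $k_j$, and its poles are their reflections. Thus $B$ has the form \eqref{family}, and we take $h=\psi|_\s$.
\end{proof}

\begin{lem}\label{bound}
There is $M=M(\kappa)\ge1$ with the following property. If $B\in\Bk$ and each of its laps $L_j$ has drop at most $k_j-1$, then $|F'|\le M$ and $|F''|\le M$.
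\end{lem}

\begin{proof}
Fix $j\ge1$ and let $B_j(z)=z^{k_0}\big((z-a_j)/(1-\overline a_jz)\big)^{k_j}$. By the maximum principle, every component of $U=\{z\in\D:|B_j(z)|>1\}$ contains $b_j$, so $U$ is connected. Since $|B|\ge|B_j|$ in $\D$, it follows that $U\subset D_j$.

If $k_j\omega_j(t)>k_0$, then $|B_j|>1$ just inside $\Pi(t)$, and so $\Pi(t)\in\overline U\cap\s\subset L_j$. By \eqref{poisson},
\[
k_j-1\ \ge\ \int_{L_j}|F'|\ \ge\ \int_0^1\max(k_j\omega_j-k_0,\,0)\ =\ k_j-\int_0^1\min(k_j\omega_j,\,k_0).
\]
The last integral depends on $b_j$ only through $|b_j|$, and it tends to $0$ as $|b_j|\to1$ by dominated convergence. Since it is at least $1$, we get $|b_j|\le r$ for some $r=r(\kappa)<1$. The bounds now follow from \eqref{poisson}.
\end{proof}

\section{Finite combinatorics and the Thurston operator}\label{sec:pull}

Let $g$ be a post-critically finite $2m$-multimodal map, with lift $G$ and decreasing laps $L_1,\dots,L_m$. After a rotation, $1$ is a turning point. Let $P$ be the finite set formed by the turning points and their iterates, and let $\tilde P=\Pi^{-1}(P)$. A \emph{gap} is a closed interval between consecutive points of $\tilde P$, or of $P$. Each gap is mapped homeomorphically by $G$ onto a union of gaps. Consider the open simplex
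\[
W=\{x:\tilde P\to\R\ \text{ strictly increasing}:\ x(0)=0,\ x(t+1)=x(t)+1\}.
\]
For an interval $I=[p,p']$ with endpoints in $\tilde P$ we write $x(I)=[x(p),x(p')]$, and similarly on the circle.

\begin{defi}
We say that $y\in W$ is a \emph{pull-back} of $x\in W$ by $B\in\Bk$ if each $y(L_j)$ is a decreasing lap of $B$ of weight $k_j$, and some lift $F$ of $B|_\s$ satisfies $F\circ y=x\circ G$ on $\tilde P$.
\end{defi}

In this case $F$ maps $y(I)$ homeomorphically onto $x(G(I))$, for every gap $I$.

A symmetric quasiconformal map $H$ \emph{joins} $x$ to $\hat x$ if $H\circ\Pi\circ x=\Pi\circ\hat x$. One such map is $r\Pi(t)\mapsto r\Pi(\eta(t))$, where $\eta$ is the piecewise linear interpolation of $\hat x\circ x^{-1}$. Put
\[
\rho(x,\hat x)=\min\{\log K(H):H\text{ joins }x\text{ to }\hat x\}.
\]
The minimum is attained, because the $K$-quasiconformal maps fixing $0,1,\infty$ form a compact family. It follows that $\rho$ is a metric. The piecewise linear example shows that $\rho(x,\hat x)\to0$ as $\hat x\to x$ in the simplex, so compact subsets of the simplex are $\rho$-compact.

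Let $H$ attain the minimum, and let $H^e$ be the extremal map in its isotopy class relative to $X=\Pi(x(\tilde P))\cup\{0,\infty\}$. Uniqueness in Theorem~\ref{teich} gives $\sigma H^e\sigma=H^e$, so $H^e$ also joins $x$ to $\hat x$. Hence $K(H)\le K(H^e)$, and $H=H^e$. Thus every minimizer has the form described in Theorem~\ref{teich}.

\begin{pro}\label{contract}
\textup{(a)} Let $y,\hat y$ be pull-backs of $x,\hat x$ by $B,\hat B$. If $H$ joins $x$ to $\hat x$, then there is $H_1$ joining $y$ to $\hat y$ with $H\circ B=\hat B\circ H_1$ and $K(H_1)=K(H)$. In particular, $\rho(y,\hat y)\le\rho(x,\hat x)$.

\textup{(b)} Let $x_{n+1},\hat x_{n+1}$ be pull-backs of $x_n,\hat x_n$ for all $n\ge0$. If $\rho(x_n,\hat x_n)$ does not depend on $n$, then $x_0=\hat x_0$.
\end{pro}

\begin{proof}
(a) Let $\eta$ be the lift of $H|_\s$ with $\eta\circ x=\hat x$. For each gap $I$, the map $(\hat F|_{\hat y(I)})^{-1}\circ\eta\circ F$ is an increasing homeomorphism from $y(I)$ to $\hat y(I)$. Together these maps induce a circle homeomorphism $h$ to which Lemma~\ref{lift} applies. Away from finitely many points, its extension $H_1$ is locally $\hat B^{-1}\circ H\circ B$. So $H_1$ is quasiconformal, with the same dilatation as $H$.

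(b) Suppose that $x_0\ne\hat x_0$, and let $H_0$ be a minimizer for this pair. By (a) we obtain maps $H_n$ joining $x_n$ to $\hat x_n$, with $H_n\circ B_n=\hat B_n\circ H_{n+1}$ for some $B_n,\hat B_n\in\Bk$. They all have the same dilatation, so they are all minimizers, with Beltrami coefficients $\delta\,\overline{q_n}/|q_n|$.

The coefficient of $H_{n+1}$ is the pull-back by $B_n$ of that of $H_n$. Hence the meromorphic function $(q_n\circ B_n)(B_n')^2/q_{n+1}$ is positive almost everywhere, and therefore constant. Comparing orders at the origin,
\[
\operatorname{ord}_0q_{n+1}+2=k_0\,(\operatorname{ord}_0q_n+2).
\]
Since $\operatorname{ord}_0q_0\ge-1$ and $k_0\ge2$, these orders tend to infinity. But a quadratic differential on the sphere has four more poles than zeros, and $q_n\,dz^2$ has at most $\#P+2$ poles, all simple. This is a contradiction.
\end{proof}

Now assume \eqref{cond}. Extend $x\in W$ piecewise linearly to a homeomorphism $\eta$ of $\R$. As $\eta$ commutes with integer translations, $\eta\circ G$ induces a map with the same laps and degree as $g$, whose drops are still at most $k_j-1$. Proposition~\ref{realize} gives $\eta\circ G=F\circ\theta$, where $F$ lifts some $B\in\Bk$ and $\theta$ is the lift of $h$ fixing $0$. Then
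\[
T(x)=\theta|_{\tilde P}
\]
is a pull-back of $x$ by $B$, and Lemma~\ref{bound} applies to $B$. This defines the \emph{Thurston operator} $T:W\to W$. By Proposition~\ref{contract}(a), it does not increase $\rho$.

\section{Existence of a fixed point}\label{sec:fixed}

The invariant set in the next proof is the one introduced in \cite[\S6]{FMSV}.

\begin{theo}\label{fixed}
Assume \eqref{cond}, and suppose that every gap has an iterate containing a turning point. Then $T$ has a fixed point.
\end{theo}

\begin{proof}
For a gap $I$, let $s(I)$ be the least $n\ge0$ such that $G^n(I)$ contains a turning point, and let $S=\max s(I)$. Choose $0<\varepsilon\le M^{-S-1}$ so small that the compact set
\[
W_\varepsilon=\{x\in W:\ |x(I)|\ge\varepsilon M^{-s(I)}\text{ for every gap }I\}
\]
is non-empty. Let $x\in W_\varepsilon$ and $y=T(x)$. If $s(I)>0$, then $G(I)$ contains a gap $J$ with $s(J)=s(I)-1$, and so
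\[
M|y(I)|\ge|F(y(I))|\ge|x(J)|\ge\varepsilon M^{1-s(I)} .
\]
If $s(I)=0$, then $F'$ vanishes at an endpoint of $y(I)$, and so
\[
M|y(I)|^2\ge|F(y(I))|\ge\varepsilon M^{-S}\ge M\varepsilon^2 .
\]
Thus $T(W_\varepsilon)\subset W_\varepsilon$.

Let $x$ minimize the $\rho$-continuous function $\rho(x,Tx)$ on $W_\varepsilon$. The sequence $\rho(T^nx,T^{n+1}x)$ is non-increasing and cannot go below this minimum, so it is constant. By Proposition~\ref{contract}(b), $x=Tx$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Existence}
It remains to check the hypothesis of Theorem~\ref{fixed} and to turn the fixed point into a conjugacy. By a \emph{side} of a cycle we mean the germ of a one-sided neighborhood of one of its points. A multimodal map is finite-to-one, so only countably many points land on a given cycle.

\begin{lem}\label{model}
If $B\in\Bk$ is post-critically finite on $\s$, then $B|_\s\in\Gm$.
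\end{lem}

\begin{proof}
Properties (i) and (iv) are clear. By Lemma~\ref{pieces}, all critical points of the rational map $B$ have finite orbits. Every cycle of such a map is repelling or superattracting \cite[Corollary 14.5]{Mi}. The basin of a repelling cycle is countable, so (iii) holds.

For (ii), let $\Omega=\sph\setminus(P\cup\{0,\infty\})$. Then $B^{-1}(\Omega)\subset\Omega$, and $B:B^{-1}(\Omega)\to\Omega$ is a covering. By the Schwarz lemma, $B$ does not decrease hyperbolic length in $\Omega$. If the intervals $B^n(J)$ are pairwise disjoint, they eventually avoid $P$. From then on their hyperbolic lengths are bounded below, while their Euclidean lengths tend to $0$. So they approach the finite invariant set $P$, and hence converge to a cycle.
\end{proof}

\begin{lem}\label{dense}
Let $g\in\Gm$ be post-critically finite. Then the set $E_g$ of points whose orbit hits a turning point or converges to a turning cycle is dense.
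\end{lem}

\begin{proof}
Let $J$ be an interval none of whose iterates contains a turning point. We first show that a subinterval of $J$ converges to a cycle $O$. If the iterates of $J$ are disjoint, this is (ii). Otherwise $g^n(J)$ meets $g^{n+l}(J)$ for some $n\ge0$ and $l\ge1$. Then $\bigcup_{i\ge0}g^{n+il}(J)$ is an interval inside a lap, and $g^{2l}$ maps it increasingly into itself. By (i), some point of $g^n(J)$ is not fixed by $g^{2l}$, and all nearby points converge under $g^{2l}$ to the same fixed point.

It suffices to show that $O$ is a turning cycle. Suppose it is not. By (iii), an arc in the basin joins $O$ to a turning point. That point has a finite orbit, so it lands on $O$. Hence $O\subset P$, and the arc contains a gap. Some point of this gap converges to $O$ without landing on it, and the iterates of the gap are unions of gaps. The map $R=g^{2\#O}$ is increasing near $O$. So the basin contains a gap $I$ with an endpoint $p\in O$ that attracts nearby points of $I$ under $R$.

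Write $I=[p,p']$, reversing the orientation if necessary, and let $w$ be the first point of $(p,p']$ with $R(w)\in P$. Then $R$ maps $[p,w]$ increasingly onto $I$. Since $R(t)<t$ near $p$ and $R(w)\ge w$, there is a fixed point in $(p,w]$. Any such point lies in the basin, hence in $O\subset P$. So $w=p'\in O$, and $R$ is a homeomorphism of $I$ that attracts at $p$ and repels at $p'$. Now $g$ permutes the sides of $O$ in at most two cycles, and the two ends of $I$ belong to different ones. Therefore every gap touching $O$ is an iterate of $I$, and has both endpoints in $O$. This forces $O=P$, although $P$ contains the turning points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
The union of the iterates of a gap is a finite union of gaps, hence closed. By Lemma~\ref{dense} it contains a turning point. So Theorem~\ref{fixed} gives $x\in W$ that is its own pull-back by some $B\in\Bk$. Conjugating $B|_\s$ by the piecewise linear extension of $x$, we obtain a map $f$ with the same laps as $g$, and with a lift $F$ equal to $G$ on $\tilde P$. By Lemma~\ref{model}, $f\in\Gm$. Let $\mathcal H$ be the group of orientation-preserving circle homeomorphisms that fix $P$ pointwise, identified with their lifts fixing $\tilde P$. It suffices to conjugate $g$ to $f$ by an element of $\mathcal H$.

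The maps $f$ and $g$ act in the same way on the sides of a turning cycle $O$. A turning point folds its two sides together, so this action has exactly one cycle. By (iv), the return maps of $f$ and $g$ to a periodic side are increasing and move nearby points towards $O$. We conjugate them by matching fundamental domains, and pull the conjugacy back to the other sides. Doing this for every turning cycle and interpolating, we obtain $h_0\in\mathcal H$ with $f\circ h_0=h_0\circ g$ near all turning cycles.

Define $h_{n+1}\in\mathcal H$ by
\[
h_{n+1}=(F|_I)^{-1}\circ h_n\circ G\qquad\text{on each gap }I .
\]
Then $h_1=h_0$ on $P$ and near the turning cycles. If $h_1=h_0$ at $g^n(t)$, then $h_{n+1}=h_n$ at $t$. So $h_n(t)$ is eventually constant for each $t\in E_g$. The inverses obey the same recursion with $f$ and $g$ exchanged, so $h_n^{-1}(t)$ is eventually constant for each $t\in E_f$.

Let $h(t)$ be the eventual value of $h_n(t)$, wherever there is one. Then $h$ is injective, preserves the cyclic order and satisfies $f\circ h=h\circ g$. Its domain contains $E_g$ and its image contains $E_f$, and both sets are dense by Lemma~\ref{dense}. Hence $h$ extends to the required conjugacy in $\mathcal H$.
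\end{proof}

\subsection{Uniqueness}
The second half of the theorem needs only Proposition~\ref{contract}.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
A conjugacy by a rotation preserves orientation and weights. Conversely, suppose that $h\circ B=\hat B\circ h$ on $\s$, where $h$ preserves both. After conjugating $B$ and $\hat B$ by rotations, $1$ is a turning point of $B$ and $h(1)=1$.

Take $g=B|_\s$ in Section~\ref{sec:pull}, with its laps numbered as in Lemma~\ref{pieces}. Let $x$ be the inclusion of $\tilde P$, and let $\hat x$ be the restriction to $\tilde P$ of the lift of $h$ fixing $0$. Then $x$ is its own pull-back by $B$, and $\hat x$ is its own pull-back by $\hat B$. Proposition~\ref{contract}(b) gives $x=\hat x$. Proposition~\ref{contract}(a), applied to the identity, now gives $B=\hat B\circ H_1$, where $H_1$ is conformal and fixes $0,1,\infty$. Hence $B=\hat B$.
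\end{proof}

\begin{example}\label{example}
Let $G$ take the values $0,1,0,2,0,2$ at $t=0,\frac15,\dots,\frac45,1$, be linear in between, and satisfy $G(t+1)=G(t)+2$. The induced map $g$ has four turning points, all sent to the fixed point $\Pi(0)$, which is not a turning point. The slopes have modulus at least $5$, and every interval eventually covers the circle. So $g$ is a post-critically finite map in $\mathcal G_2$. The increments of $G$ along the laps are, in cyclic order,
\[
-1,\ +2,\ -2,\ +3 .
\]
Being integers, they are unchanged by orientation-preserving conjugacies.

The vector $\kappa=(11,4,5)$ satisfies \eqref{cond}, and also the hypothesis of \cite{FMSV}, for both numberings of the decreasing laps. Theorem~\ref{main}(a) gives two models $B,\hat B\in\Bk$ of $g$, in which the lap of drop $1$ has weight $4$ and $5$ respectively. They are conjugate on $\s$ by an orientation-preserving homeomorphism, but not by a rotation.

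The map $\overline{B(\overline z)}$ also lies in $\Bk$, and it is conjugate to $B$ by a reflection that preserves weights. Its increments are $-1,+3,-2,+2$ in cyclic order, so it is not conjugate to $B$ by a rotation either.
\end{example}

\end{document}
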